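\documentclass{article}
\title{Tensor Categories and Frobenius Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{endnotes}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
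\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct a Frobenius functor on the Drinfel'd center of every pivotal finite tensor category in characteristic~$p$, without assuming a symmetry or a braiding. For a spherical fusion category of nonzero dimension, we prove that this functor realizes the Galois permutation of the simple objects, and that the Galois signs record the sizes of Jordan blocks. Without semisimplicity, we prove that it annihilates no nonzero object if the Frobenius-Perron dimension is prime to~$p$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Around 1990, it was discovered that the Galois group of a cyclotomic field permutes the primary fields of a rational conformal field theory: A Galois automorphism takes each column of the normalized Verlinde matrix to another column, up to a sign.\endnote{\cite{BG}; \cite{CG}.} This symmetry is closely tied to the congruence property of the modular group action, which was treated by P.~Bantay in conformal field theory and proved by Y.~Sommerh\"auser and Y.~Zhu for semisimple Hopf algebras.\endnote{\cite{Ban}; \cite{SZ}.} Their proof rests on a rotation operator on the module induced from a tensor power. The method was extended to modular categories by S.-H.~Ng and P.~Schauenburg, and the Galois symmetry of the twists was then established in general by C.~Dong, X.~Lin, and Ng.\endnote{\cite{NS}; \cite{DLN}. For degenerate braidings, see \cite{Sch}.} These are statements about traces. They show that the Galois conjugate of a simple object exists, but they do not construct one object from the other.

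A second development concerns tensor categories in characteristic~$p$. If such a category is symmetric, the cyclic group of order~$p$ acts on every $p$-th tensor power. By discarding the free part of this action, V.~Ostrik obtained a Frobenius functor, which was carried over to the nonsemisimple case by P.~Etingof and Ostrik and by K.~Coulembier, and which has become a basic tool in the subject.\endnote{\cite{Ost}; \cite{EO}; \cite{Cou}; \cite{CEO}.} Its definition depends on the symmetry.

The present article shows that the symmetry can be dispensed with if one works on the Drinfel'd center, and that the resulting functor explains the Galois action. Let~$\C$ be a pivotal finite tensor category in characteristic~$p$, and let~$W$ be an object of its center whose twist is a scalar. We construct objects $\Fr_1(W),\ldots,\Fr_{p-1}(W)$ of the center such that, for every projective object~$X$,
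$$\dim \Hom(X,\Fr_s(W))$$
is the number of Jordan blocks of size~$s$ of the rotation on $\Hom(X^{\ot p},W)$. Our main result, the Galois theorem in Paragraph~\ref{GalThm}, treats a spherical fusion category of nonzero dimension. If~$W$ is simple, exactly one of these objects is nonzero. It is simple, and the Galois permutation attached to~$p$ takes it to~$W$. The corresponding size is $s=1$ or $s=p-1$, according to the Galois sign. Every Galois permutation of the center of a complex spherical fusion category arises in this way after reduction modulo infinitely many primes. The proof of the theorem uses neither the action of the modular group nor a lifting to characteristic zero.

For arbitrary finite tensor categories whose Frobenius-Perron dimension is prime to~$p$, we prove that the Frobenius functor annihilates no nonzero object. This gives a Galois symmetry without semisimplicity. The same argument shows that the sizes of the Jordan blocks of the twist have no gaps. Here we fall short of what one would like to know. Etingof and S.~Gelaki asked whether a semisimple Hopf algebra of dimension prime to~$p$ is cosemisimple.\endnote{\cite{EG}, Sec.~5.} The gap theorem restricts possible counterexamples, but it does not answer this question. Nor do we prove Y.~Kashina's conjecture, discussed in~\cite{SZ}, that the exponent divides the dimension.

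Several ideas are taken from elsewhere. The rotation is that of Sommerh\"auser and Zhu in categorical form.\endnote{\cite{SZ}, Par.~7.1; \cite{NS}; \cite{HPT}.} The calculation of the Tate cohomology of a cyclic tensor power of a projective bimodule is the mechanism behind D.~Kaledin's noncommutative Cartier isomorphism, and the passage to invariants modulo norms is the Brauer construction of modular representation theory.\endnote{\cite{Kal}; \cite{The}.} Counting cyclic words goes back to J.~McKay's proof of Cauchy's theorem. It underlies the corresponding theorem for Hopf algebras and the recent trace formula of X.~Guo, Y.~Li, and W.~Lu.\endnote{\cite{McK}; \cite{KSZ}; \cite{GLL}.} Numerical congruences of a related kind are known for periodic three-manifolds.\endnote{\cite{Gil}.}

In Section~\ref{Sec:Tube}, we recall the tube category and its relation to the center. Section~\ref{Sec:Diag} contains the diagonal theorem, which recovers the tube category from the rotation on its $p$-th tensor powers. In Section~\ref{Sec:Frob}, we use it to define the Frobenius functor. Section~\ref{Sec:Gal} proves the Galois theorem, and Section~\ref{Sec:Prime} proves the faithfulness theorem and the gap theorem.

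Throughout, $K$ is an algebraically closed field of characteristic $p>0$, and~$\C$ is a finite tensor category over~$K$, which we take to be strict.\endnote{For the terminology, see \cite{EGNO}.} We write $\C(A,B)$ for spaces of morphisms, $AB$ for $A\ot B$, and $X^n$ for $X^{\ot n}$. An object also stands for its identity morphism. The two duals of~$Z$ are denoted so that
$$\C(AZ,B)\cong\C(A,BZ^*) \qquad\qquad \C(ZA,B)\cong\C(A,{}^*\!ZB)$$
We use repeatedly that the tensor product is exact, and that a tensor product is projective if one of its factors is.\endnote{\cite{EGNO}, Prop.~4.2.1 and Prop.~4.2.12.} A statement is cited by the number of the paragraph that contains it.

\section{The tube category} \label{Sec:Tube}
\subsection[The definition]{} \label{Tube}
The following category is a version of A.~Ocneanu's tube algebra. It is also known as the horizontal trace.\endnote{\cite{Mue}, Sec.~5; \cite{BHLZ}.}
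\begin{defn}
The objects of the tube category~$\A$ are the projective objects of~$\C$. The space $\A(A,B)$ is the quotient of $\bigoplus_Z \C(AZ,ZB)$, where~$Z$ runs over all objects of~$\C$, by the sliding relations
$$[Z,\,k\circ(A\ot h)] = [Z',\,(h\ot B)\circ k]$$
for $h: Z\to Z'$ and $k: AZ'\to ZB$. Here $[Z,f]$ denotes the class of $f: AZ\to ZB$. The composition is
$$[Z',g]\circ[Z,f] := [ZZ',\,g*f] \qquad\text{where}\qquad g*f := (Z\ot g)\circ(f\ot Z')$$
\end{defn}
The assignment $f\mapsto[\one,f]$ is a linear functor from the projective objects of~$\C$ to~$\A$. No pivotal structure is needed so far.

\subsection[The rotation and the twist]{} \label{Rot}
For a projective object~$X$ and any object~$Y$, we set
$$\beta_{X,Y} := [X,\id_{XYX}] \in \A(XY,YX) \qquad\qquad t_X := \beta_{X,\one}$$
We call~$t$ the twist. If~$Y$ is also projective, the definition of the composition gives $\beta_{Y,ZX}\circ\beta_{X,YZ}=\beta_{XY,Z}$. In particular, $\beta_{Y,X}\circ\beta_{X,Y}=t_{XY}$, and the rotation $\rho_X:=\beta_{X,X^{n-1}}$ of~$X^n$ satisfies
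$$\rho_X^j=\beta_{X^j,X^{n-j}} \quad (1\le j\le n) \qquad\qquad \rho_X^n=t_{X^n}$$
\begin{lemma}
The twist is a natural automorphism of the identity functor of~$\A$.
\end{lemma}
\begin{proof}
For $f: AZ\to ZB$, we have $t_B\circ[Z,f]=[ZB,f\ot B]$ and $[Z,f]\circ t_A=[AZ,A\ot f]$. These agree by the sliding relation with $h=f$ and $k=\id_{AZB}$.

Now consider $\ev: A\,{}^*\!A\to\one$ and $\coev:\one\to{}^*\!A A$. Sliding~$\ev$, we get
$$[{}^*\!A,\coev\circ\ev]\circ t_A=[A\,{}^*\!A,(A\ot\coev)(A\ot\ev)]=[\one,(\ev\ot A)(A\ot\coev)]$$
which is the identity. By naturality, this left inverse is also a right inverse.
\end{proof}

\subsection[Reduction to a projective generator]{} \label{Gen}
We fix a projective generator~$P$ of~$\C$ and put $\Lambda:=\End(P)$. The functor $\C(P,-)$ is an equivalence from~$\C$ to the category of finite-dimensional right $\Lambda$-modules. For projective objects~$A$ and~$B$, the space
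$$G(A,B):=\C(AP,PB)$$
is a $\Lambda$-bimodule via $\lambda f\mu:=(\lambda\ot B)\circ f\circ(A\ot\mu)$.
\begin{lemma}\
\begin{enumerate}
\item For all objects~$Z$ and~$Z'$, the map
$$\C(P,Z)\ot_\Lambda\C(AZ',PB)\to\C(AZ',ZB),\quad h\ot f\mapsto(h\ot B)\circ f$$
is bijective.
\item The map $f\mapsto[P,f]$ induces an isomorphism from $G(A,B)/[\Lambda,G(A,B)]$ to $\A(A,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $AZ'$ is projective, both sides in the first assertion are right exact functors of~$Z$. The map is bijective for $Z=P$, and hence for all~$Z$.

For the second assertion, we construct the inverse. By the first assertion, any $f: AZ\to ZB$ has the form $\sum_i(h_i\ot B)f_i$ with $h_i:P\to Z$ and $f_i:AZ\to PB$, and the class of $\sum_i f_i(A\ot h_i)$ modulo commutators depends only on~$f$. This assignment respects the sliding relations. Indeed, if $k=(h_0\ot B)f_0$, both sides of the relation for~$h$ and~$k$ are sent to the class of $f_0(A\ot hh_0)$. It is inverse to the given map because $[Z,(h_i\ot B)f_i]=[P,f_i(A\ot h_i)]$.
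\end{proof}

\subsection[Modules and the center]{} \label{Center}
By an $\A$-module, we mean a contravariant linear functor~$M$ from~$\A$ to finite-dimensional vector spaces. Its restriction to the projective objects of~$\C$ has the form $\C(-,V)$ for an object~$V$, which we call the underlying object of~$M$. Every object of~$\A$ is a summand of a multiple of~$P$, so that evaluation at~$P$ identifies $\A$-modules with finite-dimensional right modules over the algebra $\A(P,P)$.

An object of the center~$\ZC$ is an object~$V$ with a half-braiding $c_{Z,V}:ZV\to VZ$. If~$\C$ is pivotal, we have right partial traces $\ptr_Z$, and the twist of~$V$ is $\theta_V:=\ptr_V(c_{V,V})$. The following description of the center is known:\endnote{\cite{MSWY}; for the semisimple case, see \cite{Mue}, Sec.~5.}
\begin{prop}
If~$\C$ is pivotal, then~$\ZC$ is equivalent to the category of $\A$-modules. The module that corresponds to~$V$ is $M_V:=\C(-,V)$, with
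$$M_V([Z,f])(\varphi)=\ptr_Z\bigl(c_{Z,V}\circ(Z\ot\varphi)\circ f\bigr)$$
The twist~$t$ acts on~$M_V$ by composition with~$\theta_V$.
\end{prop}
\begin{proof}
The center is the category of modules over the monad $T(B)=\int^Z ZB\,{}^*\!Z$. Its multiplication is induced by the tensor product in the variable~$Z$, and its action on~$V$ has the components $(V\ot\ev)(c_{Z,V}\ot{}^*\!Z)$.\endnote{\cite{DS}; \cite{BV}.} The coend can be computed over~$P$ alone, so it is a finite colimit and commutes with $\C(A,-)$ for projective~$A$. Identifying ${}^*\!Z$ with~$Z^*$ by the pivotal structure, we get
$$\Hom_{\ZC}(T(A),T(B))\cong\C(A,T(B))\cong\A(A,B)$$
Under this identification, the composition is the one of Paragraph~\ref{Tube}, and the action on $\Hom_{\ZC}(T(-),V)\cong\C(-,V)$ is the one stated. As the forgetful functor is exact and faithful, $T(P)$ is a projective generator of~$\ZC$, which yields the equivalence.

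Finally, cyclicity of the partial trace and naturality of~$c$ give
$$\ptr_A(c_{A,V}(A\ot\varphi))=\ptr_V((V\ot\varphi)c_{A,V})=\ptr_V(c_{V,V})\circ\varphi$$
for $\varphi:A\to V$.
\end{proof}
For the modules over a semisimple involutory Hopf algebra, $T(X)$ is the induced module of the Drinfel'd double. Up to the choice of orientation, $\beta$ is then the isomorphism introduced in~\cite{SZ}, Par.~7.1.

\section{The diagonal theorem} \label{Sec:Diag}
\subsection[The horizontal product]{} \label{Hor}
Let $A_1,A_2,B_1,B_2$ be projective. For $f:A_1Z_2\to Z_1B_1$ and $g:A_2Z_3\to Z_2B_2$, we define
$$f\odot g:=(f\ot B_2)\circ(A_1\ot g):\ A_1A_2Z_3\to Z_1B_1B_2$$
This product is associative. It is also balanced, in the sense that
$$(f(A_1\ot h))\odot g=f\odot((h\ot B_2)g)$$
whenever both sides are defined.
\begin{lemma}\
\begin{enumerate}
\item If $Z_3=Z_1$, we have $\beta_{B_1,B_2}\circ[Z_1,f\odot g]=[Z_2,g\odot f]\circ\beta_{A_1,A_2}$.
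\item For $f:XZ\to ZY$ and $g:YZ'\to Z'Y'$, we have $(g*f)^{\odot n}=g^{\odot n}*f^{\odot n}$.
\item The product~$\odot$ induces an isomorphism of bimodules
$$G(A_1,B_1)\ot_\Lambda G(A_2,B_2)\cong G(A_1A_2,B_1B_2)$$
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k:=A_1\ot g\ot B_1$. The two sides of the first equation are
$$[Z_1B_1,(f\ot B_2B_1)\circ k] \qquad\text{and}\qquad [A_1Z_2,k\circ(A_1A_2\ot f)]$$
and they agree by sliding~$f$.

The second assertion follows by induction from the identity
$$(g_1\odot g_2)*(f_1\odot f_2)=(g_1*f_1)\odot(g_2*f_2)$$
On its left side, the four morphisms are applied in the order $f_2,f_1,g_2,g_1$, and on its right side in the order $f_2,g_2,f_1,g_1$. The results agree because~$f_1$ and~$g_2$ act on disjoint tensor factors.

For the third assertion, put $Z:={}^*\!A_1PB_1$. By adjunction, $G(A_1,B_1)\cong\C(P,Z)$ and $G(A_1A_2,B_1B_2)\cong\C(A_2P,ZB_2)$. The product~$\odot$ then becomes the bijection in the first part of Lemma~\ref{Gen}.
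\end{proof}

\subsection[Projectivity of the bimodules]{} \label{Proj}
The next lemma takes the place of semisimplicity.
\begin{lemma}
For projective objects~$X$ and~$Y$, the bimodule $G:=G(X,Y)$ is projective.
\end{lemma}
\begin{proof}
By Lemma~\ref{Gen}, we have
$$\C(P,Z)\ot_\Lambda G\cong\C(XP,ZY)\cong\C(P,{}^*\!XZY)$$
The right side is exact in~$Z$, so that~$G$ is projective as a left module. As ${}^*\!XZY$ is projective, we also see that $L\ot_\Lambda G$ is a projective right module for every finite-dimensional right module~$L$.

Let $F_\bullet\to G$ be a minimal projective resolution of bimodules. It splits as a complex of left modules. Therefore $L\ot_\Lambda F_\bullet$ is a projective resolution of $L\ot_\Lambda G$, and it splits in turn. It follows that $L\ot_\Lambda F_\bullet\ot_\Lambda L'$ is exact in positive degrees for every left module~$L'$. If~$L$ and~$L'$ are simple, the differentials of this complex vanish by minimality, so that $L\ot_\Lambda F_1\ot_\Lambda L'=0$. Because~$K$ is algebraically closed, every simple bimodule is a tensor product of two simple modules. Hence $F_1=0$.
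\end{proof}

\subsection[The diagonal theorem]{} \label{Diag}
If~$\tau$ is an automorphism of a vector space~$E$ with $\tau^p=1$, we write
$$\hat H(E):=E^\tau/(1+\tau+\cdots+\tau^{p-1})E$$
for the Tate cohomology in degree zero, and we call the elements of the denominator norms. If~$\tau$ permutes a basis, the fixed basis elements form a basis of $\hat H(E)$.

We apply this to $E=\A(X^p,Y^p)$ and $\tau(a):=\rho_Y\circ a\circ\rho_X^{-1}$. We have $\tau^p=1$, because $\rho_X^p$ and $\rho_Y^p$ are the twists. The composition of a norm with an invariant is a norm. The spaces
$$\hat\A(X,Y):=\hat H(\A(X^p,Y^p))$$
are therefore the morphism spaces of a category~$\hat\A$ with the same objects as~$\A$. We call an additive map $p$-semilinear if it raises scalars to their $p$-th power.
\begin{thm}
The formula $\Phi([Z,f]):=[Z,f^{\odot p}]$ defines a $p$-semilinear isomorphism of categories $\Phi:\A\to\hat\A$ that is the identity on objects. It satisfies $\Phi(t_X)=\rho_X$.
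\end{thm}
\begin{proof}
(1) By the first part of Lemma~\ref{Hor}, we have
$$\tau([Z,f_1\odot\cdots\odot f_p])=[Z,f_2\odot\cdots\odot f_p\odot f_1]$$
for $f_1,\ldots,f_p\in\C(XZ,ZY)$. In particular, $[Z,f^{\odot p}]$ is invariant. Denote its class in $\hat\A(X,Y)$ by $\Phi_Z(f)$. In the expansion of $(f+g)^{\odot p}$, the nonconstant words in~$f$ and~$g$ fall into cyclic orbits of length~$p$, and each orbit contributes a norm. So~$\Phi_Z$ is $p$-semilinear.

(2) We next consider $Z=P$. By Lemma~\ref{Proj}, we can write
$$G:=G(X,Y)\cong\bigoplus_a\Lambda e_a\ot e'_a\Lambda$$
for finitely many pairs of idempotents $e_a,e'_a\in\Lambda$. By Lemma~\ref{Gen}, the maps $\lambda\ot\mu\mapsto\mu\lambda$ give an isomorphism
$$\A(X,Y)\cong\bigoplus_a e'_a\Lambda e_a$$
By the same lemma and the third part of Lemma~\ref{Hor}, the space $\A(X^p,Y^p)$ is the quotient of $G\ot_\Lambda\cdots\ot_\Lambda G$ by commutators. Hence
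$$\A(X^p,Y^p)\cong\bigoplus_{a_1,\ldots,a_p}e'_{a_1}\Lambda e_{a_2}\ot e'_{a_2}\Lambda e_{a_3}\ot\cdots\ot e'_{a_p}\Lambda e_{a_1}$$
where the product of the elements $\lambda_i\ot\mu_i$ corresponds to $\mu_1\lambda_2\ot\mu_2\lambda_3\ot\cdots\ot\mu_p\lambda_1$. In this description, $\tau$ is the cyclic shift.

Choose a basis of each space $e'_a\Lambda e_{a'}$. Then~$\tau$ permutes the resulting tensor basis. The fixed elements are the powers $b^{\ot p}$, where~$b$ is a basis element of some $e'_a\Lambda e_a$. These form a basis of $\hat\A(X,Y)$, so that $b\mapsto b^{\ot p}$ extends to a $p$-semilinear bijection
$$\Phi:\A(X,Y)\to\hat\A(X,Y)$$
As in the first step, it maps every element~$y$ of $e'_a\Lambda e_a$ to the class of $y^{\ot p}$. If $f=\lambda\ot\mu$ is a decomposable tensor in one summand of~$G$, then $[P,f^{\odot p}]$ corresponds to $(\mu\lambda)^{\ot p}$, and so $\Phi_P(f)=\Phi([P,f])$. By additivity, this holds for all $f\in G$.

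(3) We now show that $\Phi_Z(f)=\Phi([Z,f])$ for every~$Z$. By additivity and Lemma~\ref{Gen}, we may assume that $f=(h\ot Y)f_0$ with $h:P\to Z$. Put $g:=f_0(X\ot h)\in G$, so that $[Z,f]=[P,g]$. Because~$\odot$ is balanced, the morphism $k:=g^{\odot(p-1)}\odot f_0$ satisfies
$$f^{\odot p}=(h\ot Y^p)\circ k \qquad\qquad g^{\odot p}=k\circ(X^p\ot h)$$
Sliding~$h$ gives $[Z,f^{\odot p}]=[P,g^{\odot p}]$, and the claim follows from the second step.

(4) It follows that~$\Phi$ preserves identities, and by the second part of Lemma~\ref{Hor} it preserves compositions. Finally, $\Phi(t_X)=[X,\id_{X^{p+1}}]=\rho_X$.
\end{proof}

\section{The Frobenius functor} \label{Sec:Frob}
\subsection[Jordan blocks]{} \label{Jordan}
A representation of the cyclic group $\langle\gamma\rangle$ of order~$p$ is a module over $K[x]/(x^p)$, where $x=\gamma-1$. The indecomposable ones are $J_s:=K[x]/(x^s)$ for $1\le s\le p$. For a finite-dimensional representation~$N$, we put\endnote{These are the functors used for symmetric categories in \cite{EO}.}
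$$B_s(N):=(\ker x\cap\im x^{s-1})/(\ker x\cap\im x^s)$$
This is a linear functor, and $\dim B_s(N)$ is the multiplicity of~$J_s$ in~$N$. A homomorphism of representations is a norm if and only if it factors through a free module. For $s<p$, the functor~$B_s$ therefore annihilates norms.
\begin{lemma}
Suppose that the algebra $\hat H(\End_K(N))$ is semisimple and nonzero. Then~$N$ is the sum of a free module and $J_s^{\oplus m}$, where $m\ge1$ and $s\in\{1,p-1\}$. Moreover, $B_s$ maps this algebra isomorphically onto $\End_K(B_s(N))$.
\end{lemma}
\begin{proof}
Denote the algebra by~$E$. A homomorphism from~$J_s$ to a free module~$F$ has its image in $x^{p-s}F$. A norm $J_s\to N'$ therefore has its image in $x^{p-s}N'$.

If~$J_s$ occurs in~$N$ for some $2\le s\le p-2$, this shows that~$x$ is nonzero in~$E$. This is impossible, since~$x$ is central and nilpotent. If $p>2$ and both~$J_1$ and~$J_{p-1}$ occur, it shows that the projection $J_{p-1}\to J_1$ defines a nonzero element~$\pi$ of~$E$. But every homomorphism $J_1\to J_{p-1}$ has its image in $xJ_{p-1}$, so that $\pi E\pi=0$. This again contradicts semisimplicity, and so~$N$ has the stated form.

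On~$J_1$, the operator~$x$ is zero, and on~$J_{p-1}$ it factors through~$J_p$. In both cases, the endomorphisms modulo norms are the scalars, which gives the last assertion.
\end{proof}

\subsection[The construction]{} \label{Constr}
Let~$M$ be an $\A$-module on which the twist acts as a scalar~$\theta$. This is the case for every simple module. The operator
$$\gamma:=\theta^{-1/p}M(\rho_X)$$
on $M(X^p)$ satisfies $\gamma^p=1$. If $a\in\A(X^p,Y^p)$ is invariant, then $M(a)$ commutes with~$\gamma$. If~$a$ is a norm, then so is $M(a)$. For $s<p$, the map $B_s(M(a))$ therefore depends only on the class of~$a$ in $\hat\A(X,Y)$.
\begin{defn}
For $1\le s\le p-1$, we define
$$\Fr_s(M)(X):=B_s(M(X^p)) \qquad\qquad \Fr_s(M)(a):=B_s(M(\Phi(a)))$$
where a scalar $\kappa\in K$ acts on $\Fr_s(M)(X)$ as the original multiplication by~$\kappa^p$. We call $\Fr:=\bigoplus_{s=1}^{p-1}\Fr_s$ the Frobenius functor.
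\end{defn}
By Theorem~\ref{Diag}, $\Fr_s(M)$ is a contravariant functor on~$\A$, and the change of scalars makes it linear. It is therefore an $\A$-module, which depends additively and functorially on~$M$. Counting Jordan blocks, we obtain the congruence
$$\dim M(X^p)\equiv\sum_{s=1}^{p-1}s\,\dim\Fr_s(M)(X) \pmod p$$
If~$\C$ is pivotal, Proposition~\ref{Center} turns~$\Fr_s$ into a functor from the objects of~$\ZC$ with scalar twist to~$\ZC$.

\subsection[Twists and central characters]{} \label{Char}
Suppose that~$\C$ is pivotal. For objects~$U$ and~$V$ of~$\ZC$, with~$V$ simple, we define a scalar $\xi_V(U)$ by
$$\ptr_U(c_{U,V}\circ c_{V,U})=\xi_V(U)\id_V$$
We call~$\xi_V$ the central character of~$V$, and we also regard~$\theta_V$ as a scalar.
\begin{prop}
Let~$W$ be a simple object of~$\ZC$, and let~$V$ be a composition factor of $\Fr(W)$. Then we have
$$\theta_W=\theta_V^{p^2} \qquad\qquad \xi_W(U)=\xi_V(U)^p$$
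for all objects~$U$ of~$\ZC$.
\end{prop}
\begin{proof}
We have $\Phi(t_X)=\rho_X$. Since~$\gamma$ acts trivially on $B_s(M_W(X^p))$, the rotation acts there as $\theta_W^{1/p}$. After the change of scalars, this is the scalar $\theta_W^{1/p^2}$, which proves the first equation.

For the second, put $z_U(A):=[U,c_{A,U}]\in\A(A,A)$. By naturality of the half-braiding of~$U$, it maps $\varphi\in M_W(A)$ to
$$\ptr_U(c_{U,W}(U\ot\varphi)c_{A,U})=\ptr_U(c_{U,W}c_{W,U})\circ\varphi=\xi_W(U)\varphi$$
and similarly for~$V$. The hexagon axiom says that $c_{X,U}^{\odot p}=c_{X^p,U}$, so that $\Phi(z_U(X))=z_U(X^p)$. Hence $z_U(X)$ acts on $\Fr_s(M_W)(X)$ as the scalar $\xi_W(U)^{1/p}$.
\end{proof}
This accounts for the square in the Galois symmetry of the twists. One root of order~$p$ comes from the rotation, and the other from the semilinearity of~$\Phi$.

\subsection[An example]{} \label{Groups}
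Let~$\C$ be the category of vector spaces graded by a finite group. An object of the center is a graded vector space $W=\bigoplus_gW_g$ with a compatible action of the group. If~$X$ is the line in degree~$g$, then $M_W(X^p)=W_{g^p}$, and the rotation is the action of~$g$. In particular, $\Fr(\one)$ has a basis indexed by the solutions of $g^p=1$. The congruence in Paragraph~\ref{Constr}, applied to the sum of all simple objects, is McKay's count of these solutions. We see that $\Fr(\one)$ is simple precisely if~$p$ does not divide the order of the group.

\section{The action of the Galois group} \label{Sec:Gal}
\subsection[Dimensions]{} \label{Dim}
In this section, $\C$ is a spherical fusion category, so that every object is projective. We denote categorical dimensions by $d_X\in K$ and put $D:=\sum_Xd_X^2$, where~$X$ runs over the simple objects.
\begin{lemma}
If~$W$ is an object of~$\ZC$ with scalar twist, we have
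$$D^{p-1}d_W=\sum_{s=1}^{p-1}s\,d_{\Fr_s(W)}^{\,p}$$
\end{lemma}
\begin{proof}
In the Grothendieck algebra of~$\C$ over~$K$, the element $r:=\sum_Xd_X[X]$ satisfies $r^2=Dr$. The linear form defined by $m_W([X]):=\dim\C(X,W)$ is a trace, because~$\beta$ is invertible, and it satisfies $m_W(r)=d_W$. If we expand~$r^p$, the nonconstant words fall into cyclic orbits of length~$p$, so that
$$D^{p-1}d_W=m_W(r^p)=\sum_Xd_X^p\dim\C(X^p,W)$$
By the congruence in Paragraph~\ref{Constr}, the right side is equal to
$$\sum_ss\sum_Xd_X^p\dim\C(X,\Fr_s(W))=\sum_ss\Bigl(\sum_Xd_X\dim\C(X,\Fr_s(W))\Bigr)^p$$
as asserted.
\end{proof}

\subsection[The Galois theorem]{} \label{GalThm}
If $D\neq0$, a theorem of M.~M\"uger, valid over every algebraically closed field, asserts that~$\ZC$ is a modular category of dimension~$D^2$.\endnote{\cite{Mue}, Thm.~1.2.} In particular, it is semisimple, and the normalized Verlinde matrix
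$$S_{U,V}:=\frac{d_V\,\xi_V(U)}{D}$$
indexed by its simple objects, is invertible.
\begin{thm}
Suppose that $D\neq0$.
\begin{enumerate}
\item For every simple object~$W$ of~$\ZC$, there is exactly one~$s$ with $\Fr_s(W)\neq0$. We have $s\in\{1,p-1\}$, and $\Fr(W)$ is simple.
\item The map $W\mapsto\Fr(W)$ permutes the isomorphism classes of simple objects. Denote the inverse permutation by~$\sigma$.
\item Put $\varepsilon(V):=1$ if $\Fr_1(\sigma V)\neq0$, and $\varepsilon(V):=-1$ otherwise. Then we have
$$S_{U,V}^{\,p}=\varepsilon(V)\,S_{U,\sigma V} \qquad\qquad \theta_{\sigma V}=\theta_V^{p^2}$$
\end{enumerate}
Thus, for every object~$X$ of~$\C$, the rotation on $\C(X^p,\sigma V)$ has exactly $\dim\C(X,V)$ Jordan blocks of size less than~$p$. They all have size~$1$ if $\varepsilon(V)=1$, and size $p-1$ if $\varepsilon(V)=-1$.
\end{thm}
\begin{proof}
(1) Let~$n$ be the number of simple objects of~$\ZC$. By Proposition~\ref{Center}, the category of $\A$-modules is semisimple. For every object~$A$, the actions on the simple modules therefore give an isomorphism
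$$\A(A,A)^{\mathrm{op}}\cong\prod_W\End_K(M_W(A))$$
For $A=P$, all spaces $M_W(P)$ are nonzero. So $\A(P,P)$ is a semisimple algebra with exactly~$n$ simple factors.

(2) Now take $A=P^p$, and put $N_W:=M_W(P^p)$. On each factor, $\tau$ is conjugation by~$\gamma^{-1}$. Theorem~\ref{Diag} therefore yields a ring isomorphism
$$\A(P,P)^{\mathrm{op}}\cong\prod_W\hat H(\End_K(N_W))$$
Each of the~$n$ factors on the right is thus semisimple. By Lemma~\ref{Jordan}, it is either zero or simple. Since the left side has~$n$ simple factors, none of them is zero.

The same lemma now shows that, among the spaces $B_1(N_W),\ldots,B_{p-1}(N_W)$, exactly one is nonzero, that its index is~$1$ or~$p-1$, and that it is the simple module of the factor indexed by~$W$. This space is $\Fr(M_W)(P)$. As~$W$ varies, we therefore obtain every simple module over $\A(P,P)$ exactly once. This proves the first two assertions.

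(3) By Proposition~\ref{Char}, we have $\theta_{\sigma V}=\theta_V^{p^2}$ and $\xi_{\sigma V}(U)=\xi_V(U)^p$. By Lemma~\ref{Dim}, we have $D^{p-1}d_{\sigma V}=\varepsilon(V)d_V^p$. Hence
$$S_{U,V}^{\,p}=\frac{d_V^p\,\xi_V(U)^p}{D^p}=\varepsilon(V)\frac{d_{\sigma V}\,\xi_{\sigma V}(U)}{D}=\varepsilon(V)S_{U,\sigma V}$$
The statement about Jordan blocks follows from Definition~\ref{Constr}.
\end{proof}
The hypothesis is necessary. If $\Fr(W)\cong\one$ for some~$W$, Lemma~\ref{Dim} gives $D^{p-1}d_W\neq0$. We therefore have:
\begin{corollary}
The Frobenius functor permutes the simple objects of~$\ZC$ if and only if $D\neq0$.
\end{corollary}

\subsection[Comparison with characteristic zero]{} \label{Zero}
Let~$\C_0$ be a complex spherical fusion category, and let~$N$ be the order of the twist of its center. The entries of the normalized Verlinde matrix of the center lie in the $N$-th cyclotomic field. For a prime~$p$ that does not divide~$N$, the automorphism $\sigma_p:\zeta\mapsto\zeta^p$ of this field determines the usual Galois permutation and Galois signs by\endnote{\cite{CG}; \cite{NS}; \cite{DLN}.}
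$$\sigma_p(S_{U,V})=\varepsilon_p(V)S_{U,\sigma_pV}$$

The category~$\C_0$ and the simple objects of its center can be defined over a number field.\endnote{\cite{ENO}, Thm.~2.31.} They are described by finitely many structure constants, which can be reduced modulo almost every prime ideal. For almost every prime ideal, the result is a spherical fusion category~$\C$ with $D\neq0$, and the isomorphism $\A(P,P)^{\mathrm{op}}\cong\prod_W\End(M_W(P))$ remains an isomorphism. The reduced objects are then precisely the simple objects of~$\ZC$, and the Verlinde matrix reduces to the Verlinde matrix.

As~$\sigma_p$ reduces to the $p$-th power map, we can compare the above equation with the one in Theorem~\ref{GalThm}. The columns of the reduced matrix are linearly independent. It follows that $\sigma V=\sigma_pV$ and, for odd~$p$, that $\varepsilon(V)=\varepsilon_p(V)$. By Dirichlet's theorem, every Galois permutation is therefore inverse to a Frobenius functor in infinitely many characteristics.

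\subsection[Hopf algebras and modular categories]{} \label{Special}
Let~$H$ be a semisimple and cosemisimple Hopf algebra over~$K$. It is involutory, and its dimension is nonzero in~$K$.\endnote{\cite{EG}, Sec.~3.} The central character of the unit object is the dimension function, which takes values in the prime field. Hence $\sigma\one=\one$, and Theorem~\ref{GalThm} gives:
\begin{corollary}
If~$X$ is a nontrivial simple $H$-module, then $\Hom_H(X^{\ot p},K)$ is a free module for the cyclic group that permutes the tensor factors.
\end{corollary}

If~$\C$ is itself modular, then $\ZC\simeq\C\boxtimes\C^{\mathrm{rev}}$,\endnote{\cite{Mue}, Sec.~7.} and central characters are products of the central characters of the two factors. So~$\sigma$ acts on each factor by the permutation that raises central characters of~$\C$ to their $p$-th power. For a simple object~$V$ of~$\C$, the rotation on $\C(X^p,V)$ therefore has
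$$\dim\C(X,\sigma^{-1}V\ot\sigma^{-1}\one)$$
Jordan blocks of size less than~$p$. For example, let $X^2\cong\one\oplus X$ be the Fibonacci object, where $p\neq5$. Then $\sigma\one=\one$ if $p\equiv\pm1\pmod5$, and $\sigma\one=X$ otherwise. The space $\C(X^p,\one)$, whose dimension is the Fibonacci number~$F_{p-1}$, is free in the first case and has a single nonfree block in the second. This refines the classical congruences for~$F_{p-1}$ modulo~$p$.

\section{Dimension prime to the characteristic} \label{Sec:Prime}
\subsection[A divisibility lemma]{} \label{Div}
We return to an arbitrary finite tensor category. Let $L_1,\ldots,L_l$ be its simple objects, with projective covers $P_1,\ldots,P_l$. Let~$\mathcal O$ be the ring of integers of the field generated by the numbers $\FP(L_i)$. We say that $\FP(\C)$ is prime to~$p$ if it lies outside at least one prime ideal~$\mathfrak p$ of~$\mathcal O$ above~$p$. For the modules over a Hopf algebra, this means that~$p$ does not divide its dimension.
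\begin{lemma}
Suppose that $\FP(\C)$ is prime to~$p$. Let~$M$ be an $\A$-module such that~$q$ divides $\dim M(X^q)$ for all projective objects~$X$ and all powers~$q$ of~$p$. Then $M=0$.
\end{lemma}
\begin{proof}
Let~$V$ be the underlying object of~$M$. The classes of the projective objects span an $\mathcal O$-algebra, possibly without unit, on which $m([X]):=\dim M(X)$ defines a trace. The regular element $R:=\sum_i\FP(L_i)[P_i]$ satisfies\endnote{\cite{EGNO}, Sec.~6.1.}
$$R^2=\FP(\C)R \qquad\qquad m(R)=\FP(V)$$

Expand~$R^q$ as a sum over words of length~$q$ in $P_1,\ldots,P_l$. The coefficient of a word and the value of~$m$ on it are constant on cyclic orbits. A word whose stabilizer has order~$q'$ is a $q'$-th power, so that the value of~$m$ on it is divisible by~$q'$. Its orbit has $q/q'$ elements. Every orbit therefore contributes a multiple of~$q$, and we get
$$\FP(\C)^{q-1}\FP(V)=m(R^q)\in q\mathcal O$$
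As $\FP(\C)\notin\mathfrak p$ and~$q$ is arbitrarily large, $\FP(V)$ lies in every power of~$\mathfrak p$. Hence it is zero, and so is~$V$.
\end{proof}
It is essential to use all powers of~$p$ here, because $\FP(V)$ may itself be divisible by~$p$.

\subsection[The faithfulness theorem]{} \label{Faith}
The lemma shows that the Frobenius functor is faithful on objects:
\begin{thm}
Suppose that $\FP(\C)$ is prime to~$p$. If~$M$ is a nonzero $\A$-module with scalar twist, then $\Fr(M)\neq0$.
\end{thm}
\begin{proof}
Assume that $\Fr(M)=0$, and let~$\theta$ be the scalar. For a power $q>1$ of~$p$, consider the operator $x:=M(\rho_X)-\theta^{1/q}$ on $M(X^q)$. It satisfies $x^q=0$. With $Y:=X^{q/p}$, we have $x^{q/p}=M(\rho_Y)-\theta^{1/p}$ by Paragraph~\ref{Rot}. By assumption, all Jordan blocks of this last operator have size~$p$, which means that
$$\ker x^{q/p}=\im x^{q-q/p}$$
On a Jordan block of~$x$ of size~$r$, this gives $\min(r,q/p)=r-q+q/p$, and hence $r=q$. So~$q$ divides $\dim M(X^q)$, and Lemma~\ref{Div} yields $M=0$.
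\end{proof}
This gives a form of the Galois symmetry that needs no semisimplicity:
\begin{corollary}
Suppose that~$\C$ is pivotal and that $\FP(\C)$ is prime to~$p$. Then the map $(\xi,\theta)\mapsto(\xi^p,\theta^{p^2})$ permutes the set of pairs $(\xi_V,\theta_V)$, where~$V$ runs over the simple objects of~$\ZC$.
\end{corollary}
\begin{proof}
By the theorem, $\Fr(W)$ has a composition factor for every simple~$W$. By Proposition~\ref{Char}, our finite set is therefore contained in its image under the given map. So it equals its image.
\end{proof}

\subsection[The gap theorem]{} \label{Gap}
The same lemma applies to modules on which the twist is not semisimple. By the Jordan blocks of the twist on a module~$M$, we mean those on $M(P)$. The same sizes then account for all spaces $M(A)$.
\begin{thm}
Suppose that $\FP(\C)$ is prime to~$p$. If the twist has a Jordan block of size~$e$ and eigenvalue~$\theta$ on an $\A$-module~$M$, then it has Jordan blocks with this eigenvalue of all sizes $1,\ldots,e$.
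\end{thm}
\begin{proof}
By Lemma~\ref{Rot}, $w:=M(t)-\theta$ is an endomorphism of~$M$. Passing to a generalized eigenspace, we may assume that it is nilpotent. Suppose that some size $s<e$ does not occur. Then
$$M':=w^{s-1}M/w^{s+1}M$$
is a nonzero module on which all Jordan blocks of~$w$ have size~$2$, so that $\ker w=\im w$.

For a power~$q$ of~$p$, the operator $x:=M'(\rho_X)-\theta^{1/q}$ on $M'(X^q)$ satisfies $x^q=w$. On a Jordan block of~$x$ of size~$r$, the equation $\ker x^q=\im x^q$ gives $\min(r,q)=r-q$, and hence $r=2q$. So~$q$ divides $\dim M'(X^q)$, which contradicts Lemma~\ref{Div}.
\end{proof}
In the example of Paragraph~\ref{Groups}, a gap is present whenever~$p$ divides the order of the group. An element of order~$p$, together with the regular representation of its centralizer, gives an object on which all Jordan blocks have size~$p$. If every fusion category of dimension zero had a module with a gap, the theorem would answer the question of Etingof and Gelaki in the affirmative. We have not been able to prove that such a module always exists.

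\addcontentsline{toc}{section}{Notes}
\theendnotes

\end{document}
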